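\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{maintheorem}{Theorem~\ref{t:main}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\id}{id}

\title{Collapsing and free deformation retraction via bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short elementary proof of Gorelov's characterisation of collapsing by piecewise-linear
  free deformation retractions. The proof builds a simplicial collapse directly, in a triangulation
  obtained by bisecting edges. It uses neither cylinderwise collapsing nor the equivalence of
  polyhedral and simplicial collapsibility.
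\end{abstract}

\maketitle

\section{Introduction}

\emph{Collapsibility} of a polyhedron is defined through the existence of a suitable triangulation,
and this makes it hard to compare with homotopical properties. The best-known example of the
difficulty is the Zeeman conjecture~\cite{zeeman_dunce}, which predicts that $P\times I$ is
collapsible for every compact contractible $2$-polyhedron $P$; see~\cite{dynnikov} for recent
progress.

A homotopical counterpart of collapsing was proposed by Isbell~\cite{isbell}. He called a
deformation retraction $h_t$ \emph{free} if $h_s\circ h_t=h_{\max(s,t)}$, and showed that free
contractibility and collapsibility agree for compact $2$-polyhedra. They do not agree in high
dimensions~\cite{bcc}. Gorelov~\cite{gorelov} proved that the difference disappears for
piecewise-linear homotopies:

\begin{maintheorem}
  For compact polyhedra $Q\subseteq P$, the following are equivalent:
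  \begin{enumerate}[nosep,label=\textup{(\roman*)}]
  \item $P$ collapses to $Q$;
  \item there is a piecewise-linear free deformation retraction of $P$ onto $Q$.
  \end{enumerate}
\end{maintheorem}

According to~\cite{gorelov}, the statement goes back to a 1985 paper of Piergallini, whose argument
takes for granted that the homotopy $h\colon P\times I\to P$ and the projection $P\times I\to P$ can
be made simplicial at the same time. The only complete proof we know of is Gorelov's. He makes the
projection simplicial and collapses an auxiliary subpolyhedron of $P\times I$ by Zeeman's
cylinderwise collapsing~\cite[Chapter~7]{zeeman_seminar}. For each elementary step he subdivides
again, performs a second cylinderwise collapse, and transports it by $h$ to a polyhedral collapse in
$P$. Finally, polyhedral collapsibility implies simplicial collapsibility
by~\cite[Chapter~3]{zeeman_seminar}.

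We give a proof that needs none of these constructions. We fix one triangulation of $P$ and enlarge
$Q$ to $P$ a simplex at a time, keeping the current subcomplex invariant under $h$. The next simplex
is found by a binary search, based on the following observation. Say that a convex polytope
\emph{leans} on a set $X$ if its front in a given direction lies in $X$, but the whole polytope does
not. If such a polytope is cut by a hyperplane, then one of the two parts still leans on $X$.

The idea of reading the order of the collapse from the vertical direction of $P\times I$ comes from
the work of Piergallini and Gorelov, and invariant subpolyhedra occur in~\cite{gorelov} as images of
upward closed sets. The easy implication (i)$\Rightarrow$(ii) is proved as in~\cite{gorelov}, with a
shorter formula. The observation above is a form of the visibility ordering of binary space
partitions~\cite{fkn}; compare Edelsbrunner's acyclicity theorem~\cite{edelsbrunner} and Tverberg's
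dissection of polytopes into simplices~\cite{tverberg}. Subdividing edges is a classical
device~\cite{alexander}, and so is collapsing simplices along a fixed direction; see, for
example,~\cite{chillingworth,acdl}. Our contribution is to combine these ideas into a proof of
(ii)$\Rightarrow$(i). No result of the papers just cited is used below.

\subsection{Notation}

We write $I=[0,1]$ and $h_t(x)=h(x,t)$. The letters $A$, $B$, $C$ stand for closed simplices, $aB$
for the join of a vertex $a$ with $B$, and $[y,z]$ for a straight segment. A \emph{polytope} is the
convex hull of a finite subset of $\R^n$ or, equivalently, a bounded intersection of finitely many
closed half-spaces. Subcomplexes of a fixed complex are identified with their underlying sets.

\section{Preliminaries}

\subsection{Complexes and collapses}

All simplicial complexes are finite and linearly embedded in some $\R^n$; their underlying sets are
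the \emph{compact polyhedra}. A map is \emph{piecewise-linear} if it is affine on the simplices of
some triangulation of its domain.

If $A=aB$ is the only simplex of a complex that has $B$ as a proper face, then deleting $A$ and $B$
is an \emph{elementary collapse}. A finite sequence of elementary collapses is denoted by $\searrow$.
A polyhedron $P$ \emph{collapses} to $Q$ if such a sequence leads from a triangulation of $P$ to a
triangulation of $Q$. We recall why a simplex collapses to a subcone.

\begin{lemma}\label{l:cone}
  Let $X$ be a subcomplex of a complex $K$, let $A\in K$, and let $a\in X$ be a vertex of $A$.
  Suppose that $aB\subseteq X$ for every face $B\subseteq X$ of $A$ not containing $a$. Then
  $X\cup A\searrow X$.
\end{lemma}

\begin{proof}
  The faces of $A$ that do not lie in $X$ split into pairs $\{B,aB\}$ with $a\notin B$. Delete these
  pairs in order of decreasing dimension. When the turn of $B$ comes, $aB$ is the only remaining
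  simplex that properly contains it.
\end{proof}

\subsection{Free deformation retractions}

\begin{definition}
  A \emph{free deformation retraction} of $P$ onto $Q$ is a continuous map $h\colon P\times I\to P$
  such that $h_0=\id_P$, $h_1(P)=Q$, every $h_t$ fixes $Q$ pointwise, and
  $h_s\circ h_t=h_{\max(s,t)}$ for all $s,t\in I$.
\end{definition}

The \emph{trajectory} of a point $y\in P$ is the set $\Gamma(y)=h(\{y\}\times I)$. Freeness gives
\begin{equation}\label{eq:tail}
  \Gamma(h(x,t))=h(\{x\}\times[t,1]).
\end{equation}
We call $X\subseteq P$ \emph{invariant} if $\Gamma(y)\subseteq X$ for all $y\in X$. In particular,
$Q$ is invariant.

\section{Fronts and bisections}

This section contains the one tool we need. It concerns polytopes only.

\begin{definition}
  Let $D\subset\R^n$ be a polytope and $v$ a non-zero vector. The \emph{front} of $D$ is
  \[
    F_v(D)=\{x\in D\mid x+sv\notin D\text{ for all }s>0\}.
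  \]
  We say that $D$ \emph{leans on} a set $X\subseteq\R^n$ \emph{along} $v$ if $F_v(D)\subseteq X$ and
  $D\not\subseteq X$.
\end{definition}

Thus a ray that starts in $D$ and has direction $v$ leaves $D$ at a point of the front.

\begin{lemma}\label{l:halves}
  Suppose that $D$ leans on $X$ along $v$. Then so does at least one of the two closed parts into
  which a given hyperplane divides $D$.
\end{lemma}

\begin{proof}
  Write the parts as $D_+=D\cap\{f\geq0\}$ and $D_-=D\cap\{f\leq0\}$, choosing the sign of the affine
  function $f$ so that it does not decrease along $v$. A point of $D\setminus F_v(D)$ can move a
  little along $v$ inside $D$. It then stays in $D_+$ if $f\geq0$ at that point, and in $D_-$ if
  $f<0$. Hence (see Figure~\ref{fig:halves})
  \[
    F_v(D_+)\subseteq F_v(D),\qquad F_v(D_-)\subseteq F_v(D)\cup D_+.
  \]
  If $D_+\not\subseteq X$, then $D_+$ leans on $X$. If $D_+\subseteq X$, then $D_-$ does.
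\end{proof}

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=1.2,line cap=round,line join=round]
    \fill[gray!20] (0.15,1.8)--(0.8,2.4)--(2.4,2.2)--(3,0.9)--(2.5,0.3)--cycle;
    \draw (0,0)--(2,-0.3)--(3,0.9)--(2.4,2.2)--(0.8,2.4)--(-0.5,1.2)--cycle;
    \draw[line width=2pt] (-0.5,1.2)--(0.8,2.4)--(2.4,2.2)--(3,0.9);
    \draw[dashed] (-0.32,2.1)--(2.97,0);
    \node at (1.85,1.5) {$D_+$};
    \node at (0.7,0.6) {$D_-$};
    \draw[->,thick] (3.8,0.6)--(3.8,1.6) node[midway,right] {$v$};
  \end{tikzpicture}
  \caption{The front of $D$ is drawn in bold. The only new front points created by the cut lie in
    $D_+$ and belong to the front of $D_-$.}\label{fig:halves}
\end{figure}

\begin{lemma}\label{l:adapted}
  For every finite family $\mathcal D$ of polytopes in $\R^n$ there is a simplicial complex $K$ such
  that:
  \begin{enumerate}[nosep,label=\textup{(\alph*)}]
  \item every $D\in\mathcal D$ is a union of simplices of $K$;
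  \item for every set $X$ and every $v\neq0$, if $D\in\mathcal D$ leans on $X$ along $v$, then so
    does some simplex of $K$ contained in $D$.
  \end{enumerate}
\end{lemma}

We call such a complex \emph{adapted} to $\mathcal D$.

\begin{proof}
  To \emph{bisect} an edge of a complex at an interior point $p$ is to subdivide the complex
  stellarly at $p$: each simplex containing the edge is replaced by the two simplices obtained by
  substituting $p$ for one of the ends of the edge. An $n$-simplex is thereby either left intact or
  cut in two by a hyperplane, namely the one through $p$ and its other $n-1$ vertices.

  Write each member of $\mathcal D$ as a finite intersection of closed half-spaces. Start with one
  $n$-simplex containing all members of $\mathcal D$, and treat the boundary hyperplanes $H$ of
  these half-spaces in turn. As long as some edge has its ends strictly on opposite sides of $H$,
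  bisect it at its point on $H$. Every new edge has an end on $H$, so the number of such edges
  drops. When none is left, every simplex lies in one of the two closed half-spaces bounded by $H$,
  and later bisections preserve this. Let $K$ be the final complex.

  Each of our half-spaces meets a simplex $A\in K$ in a face of $A$, possibly empty or equal to $A$.
  Hence $A\cap D$ is also a face of $A$ for every $D\in\mathcal D$, which gives~(a).

  Now let $D$ lean on $X$ along $v$. At every stage of the construction there is an $n$-simplex $A$
  such that $A\cap D$ leans on $X$ along $v$: this holds at the start, and it survives each
  bisection by Lemma~\ref{l:halves}. At the last stage $A\cap D$ is a simplex of $K$, which
  gives~(b).
\end{proof}

\section{Collapsing along trajectories}

We now prove the main result, beginning with the easy implication.

\begin{theorem}[Gorelov~\cite{gorelov}]\label{t:main}
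  For compact polyhedra $Q\subseteq P$, the following are equivalent:
  \begin{enumerate}[nosep,label=\textup{(\roman*)}]
  \item $P$ collapses to $Q$;
  \item there is a piecewise-linear free deformation retraction of $P$ onto $Q$.
  \end{enumerate}
\end{theorem}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
  Suppose first that $Q$ is obtained from $P$ by one elementary collapse, deleting $aB$ and $B$. Let
  $b_1,\dots,b_k$ be the vertices of $B$, let $w=\sum_i(a-b_i)$, and let $m(x)$ be the least of the
  barycentric coordinates of $x\in P$ at $b_1,\dots,b_k$. Then $Q=m^{-1}(0)$. For $0\leq r\leq m(x)$,
  the point $x+rw$ lies in $P$ and $m(x+rw)=m(x)-r$. The piecewise-linear homotopy
  \[
    h_t(x)=x+\max\bigl(0,\,m(x)-(1-t)\bigr)\,w
  \]
  therefore moves $x$ along $w$ just until $m\leq1-t$, and so it is a free deformation retraction
  onto $Q$.

  In general we concatenate. Given piecewise-linear free deformation retractions $f$ of $P$ onto
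  $P'$ and $g$ of $P'$ onto $Q$, put $h_t=f_{2t}$ for $t\leq\frac12$ and $h_t=g_{2t-1}\circ f_1$ for
  $t\geq\frac12$. This deformation retraction is piecewise-linear. It is free because $f$ and $g$
  are free and each $f_t$ fixes $P'$ pointwise.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
  Let $P\subset\R^n$, and let $h$ be a piecewise-linear free deformation retraction of $P$ onto $Q$.
  We apply Lemma~\ref{l:adapted} twice.
  \begin{enumerate}[nosep]
  \item Take the simplices of a triangulation of $P\times I$ on each of which $h$ is affine,
    together with the prisms $B\times I$ over the simplices $B$ of a triangulation of $P$. Let $T$ be
    adapted to this family. By~(a), $h$ is affine on every simplex $C\in T$ lying in $P\times I$.
  \item Take the polytopes $h(C)$ for all these $C$, together with the simplices of a triangulation
    of $Q$. Let $K$ be adapted to this family. By~(a), both $Q$ and $P=\bigcup h(C)$ are subcomplexes
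    of $K$.
  \end{enumerate}

  Let $X$ be an invariant subcomplex of $K$ with $Q\subseteq X\subsetneq P$. We will find a simplex
  $A\in K$, lying in $P$ but not in $X$, such that $X\cup A$ is invariant and $X\cup A\searrow X$.
  This proves the theorem: starting from $X=Q$, we reach $P$ after finitely many such steps.

  Choose one of the prisms $B\times I$ with $B\not\subseteq X$, and let $e=(0,\dots,0,1)$ be the
  vertical vector. The front $B\times\{1\}$ of the prism is mapped by $h$ into $Q\subseteq X$,
  whereas $B\times\{0\}$ is mapped onto $B$. So the prism leans on $h^{-1}(X)$ along $e$. By~(b),
  some simplex $C\in T$ inside it does the same. Put $D=h(C)$; then $D\not\subseteq X$. Since $h$ is
  affine on $C$, there is a vector $v$ such that
  \[
    h(x,t+s)=h(x,t)+sv\qquad\text{whenever $(x,t)$ and $(x,t+s)$ lie in $C$.}
  \]

  \medskip\noindent\textbf{Claim 1.}
  \emph{For every $y\in D\setminus X$, the ray $\{y+sv\mid s\geq0\}$ meets $X$. Its first point $y^*$
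    in $X$ satisfies $[y,y^*]\subseteq D$ and $\Gamma(y)=[y,y^*]\cup\Gamma(y^*)$.}

  \smallskip
  Write $y=h(x,t)$ with $(x,t)\in C$, and raise $(x,t)$ vertically to the front of $C$. Its image
  moves along the ray, stays in $D$, and ends in $X$. As $X$ is closed, the image first meets $X$ at
  some point $y^*=h(x,t^*)$. By~\eqref{eq:tail},
  \[
    \Gamma(y)=h(\{x\}\times[t,t^*])\cup h(\{x\}\times[t^*,1])=[y,y^*]\cup\Gamma(y^*),
  \]
  as claimed.

  \medskip
  Claim~1 shows that $v\neq0$ and that no point of $D\setminus X$ lies in $F_v(D)$. Thus $D$ leans on
  $X$ along $v$. By~(b), so does some simplex $A\in K$ contained in $D$. We check that $A$ has the
  two required properties.

  \medskip\noindent\textbf{Claim 2.} \emph{$X\cup A$ is invariant.}

  \smallskip
  Let $y\in A\setminus X$. The ray from $y$ along $v$ leaves $A$ at a point of $F_v(A)\subseteq X$,
  so $[y,y^*]\subseteq A$. Hence $\Gamma(y)=[y,y^*]\cup\Gamma(y^*)\subseteq A\cup X$.

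  \medskip\noindent\textbf{Claim 3.} \emph{$X\cup A\searrow X$.}

  \smallskip
  Since $A\neq F_v(A)$, the vector $v$ is parallel to $A$. Call a vertex of $A$ \emph{positive} or
  \emph{negative} if its barycentric coordinate strictly increases or strictly decreases along $v$.
  Both kinds occur, because $v\neq0$ and the coordinates sum to $1$. A face of $A$ that omits a
  negative vertex lies in $F_v(A)$, and hence in $X$. Fix a positive vertex $a$; in particular,
  $a\in X$. By Lemma~\ref{l:cone}, it suffices to show that $aB\subseteq X$ for every face
  $B\subseteq X$ of $A$ not containing $a$.

  Suppose that $aB\not\subseteq X$. Then $B$ contains all the negative vertices. Take $y$ in the
  relative interior of $B$ and put $y_s=y+sv$. For some $\delta>0$ and all $s\in(0,\delta]$, the
  point $y_s$ lies in $A$ and has positive coordinates at all vertices of $aB$. Since $X$ is a
  subcomplex not containing $aB$, none of these points lies in $X$. By Claim~1, therefore,
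  $y_\delta\in[y_s,y_s^*]\subseteq\Gamma(y_s)$; that is, $y_\delta=h(y_s,t_s)$ for some $t_s\in I$.
  Let $s\to0$ along a sequence for which $t_s$ converges. By continuity of $h$ we get
  $y_\delta\in\Gamma(y)$. But $y\in B\subseteq X$ and $X$ is invariant, so $y_\delta\in X$, a
  contradiction. This proves Claim~3 and the theorem.
\end{proof}

\section{Discussion}

Freeness entered the proof of (ii)$\Rightarrow$(i) only through~\eqref{eq:tail}. Hence $P$ collapses
to a subpolyhedron $Q$ whenever there is a piecewise-linear homotopy $h$ satisfying~\eqref{eq:tail}
such that $h_0=\id_P$, $h_1(P)\subseteq Q$ and $Q$ is invariant. For example, the identity
$h_s\circ h_t=h_{\max(s,t)}$ may be replaced in this implication by the semiflow identity
$h_s\circ h_t=h_{\min(s+t,1)}$.

The problem of triangulating two maps at once does not arise, because neither $h$ nor the projection
is ever made simplicial. The only link between $T$ and $K$ is that the polytopes $h(C)$ belong to the
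family to which $K$ is adapted. For the same reason, although the collapse of $P$ that we construct
is simplicial, the proof does not decide whether it can be induced by a simplicial collapse in
$P\times I$, a question raised in the last section of~\cite{gorelov}.

\end{document}
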